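\documentclass[10pt]{amsart}
\usepackage{a4}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\Comp}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathbb{G}}
\newcommand{\hy}{\mathcal{H}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\FO}{\mathbb{F}O_F}
\newcommand{\FU}{\mathbb{F}U_F}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{On the $\ell^p$-C$^*$-algebras of Non-Kac Type Discrete Quantum Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Okayasu states that the $\ell^p$-C$^*$-algebras of a non-abelian free group are pairwise distinct for $2\le p\le\infty$. Brannan and Ruan extended the construction and the theorem to the quantum setting under the Kac assumption. We remove this assumption. We show that every discrete quantum group has canonical $\ell^p$-C$^*$-algebras, and that they contain the $\ell^p$-C$^*$-algebras of all its double coset hypergroups. This solves a problem of Anderson-Sackaney, Brannan, Spronk and Wiersma. We then prove that these algebras are pairwise distinct on the whole range $2\le p\le\infty$ for every non-amenable orthogonal or unitary free quantum group, although the property of rapid decay fails for those of non-Kac type.
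\end{abstract}

\maketitle

\section{Introduction}

For a non-amenable discrete group $G$, there may be many C$^*$-completions of $\Comp[G]$ between the full and the reduced one. Brown and Guentner \cite{BrGu13} singled out a natural family of them. Their algebra $C^*_{\ell^p}(G)$ is normed by the unitary representations that have a dense subspace of vectors with $p$-summable coefficients. It is the reduced algebra for $p\le 2$ and the full algebra for $p=\infty$. The basic result about this family is the following.

\begin{theorem}[Okayasu \cite{Ok14}]
Let $G$ be a free group on $N\ge 2$ generators and let $2\le p<p'\le\infty$. Then the canonical map $C^*_{\ell^{p'}}(G)\to C^*_{\ell^p}(G)$ is not injective.
\end{theorem}

Now let $\g$ be a discrete quantum group with group algebra $\Comp[\g]$. A C$^*$-completion $A$ of $\Comp[\g]$ is a {\it compact quantum group (CQG) C$^*$-algebra} if the coproduct extends to a $*$-homomorphism $A\to A\otimes_{\min}A$. It is {\it exotic} if its norm is neither the full nor the reduced one. Early examples were found by Kyed and So{\l}tan \cite{KySo12} using property (T). When $\g$ is of Kac type its Haar weight is a trace, and the associated $\ell^p$-spaces are ideals of $\ell^\infty(\g)$. Brannan and Ruan \cite{BrRu17} used them to define CQG C$^*$-algebras $C^*_{\ell^p}(\g)$, and they proved the analogue of Okayasu's theorem for free quantum groups of Kac type.

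Two difficulties arise outside the Kac framework. First, there are two Haar weights, neither is a trace, and each leads to many ways of viewing its $L^p$-space inside $\ell^\infty(\g)$. Second, the proofs in \cite{Ok14,BrRu17} rest on the property of rapid decay, which no quantum group of non-Kac type has \cite{Ve07}. Even its twisted version fails for the non-amenable, non-Kac orthogonal free quantum groups \cite{BVY21}.

\begin{question}\label{Q1}
Does every discrete quantum group have canonical $\ell^p$-C$^*$-algebras? If so, does Okayasu's theorem hold for all the non-amenable free quantum groups $\FO$ and $\FU$?
\end{question}

The closest earlier work is the recent paper of Anderson-Sackaney, Brannan, Spronk and Wiersma \cite{ABSW26}. They note that in the non-Kac case neither a definition of $\ell^p$-C$^*$-algebras nor a systematic source of exotic CQG C$^*$-algebras is known. They make progress by passing to double coset duals $\hy$ of $\g$. These are quantum hypergroups, and they can be of Kac type when $\g$ is not. For such $\hy$ they define $C^*_{\ell^p}(\hy)$, and they show that for $O_F^+\backslash U_F^+/O_F^+$ this family contains a continuum of exotic hypergroup completions. They then pose the following problem, which they answer when $\g$ itself is of Kac type.

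\begin{question}[{\cite[Section 1]{ABSW26}}]\label{Q2}
Given a Kac type double coset dual $\hy$ of $\g$ and $1\le p<\infty$, does $\Comp[\hy]\subseteq\Comp[\g]$ extend to an embedding of $C^*_{\ell^p}(\hy)$ into some CQG C$^*$-algebra of $\g$?
\end{question}

Our first aim is to construct $C^*_{\ell^p}(\g)$ for arbitrary $\g$. In Theorem \ref{thm:canonical} we show that all the competing $\ell^p$-spaces give {\it the same} completion, and that it is a CQG C$^*$-algebra. The reason is that Gaussian functions of the logarithm of the modular element are positive definite, so that any state can be approximated by states which absorb all modular factors. In Theorem \ref{thm:coset} we answer Question \ref{Q2} affirmatively. The algebra $C^*_{\ell^p}(\g)$ works for all double coset duals at once, of Kac type or not.

Our second and main aim is the remaining part of Question \ref{Q1}. In Theorems \ref{thm:orthogonal} and \ref{thm:unitary} we prove that {\it the algebras $C^*_{\ell^p}(\g)$, $2\le p\le\infty$, are pairwise distinct for $\g=\FO$ with $N\ge3$ and for $\g=\FU$ with $N\ge2$, whatever the defining matrix $F\in GL_N(\Comp)$.} Neither range can be enlarged, since all $p\le2$ give the reduced algebra and $\FO$ is amenable for $N=2$. As a substitute for rapid decay, we prove a Haagerup inequality for tensor powers of certain subspaces on which the modular matrices are trivial. We then show that these subspaces account for the full exponential growth of the classical dimensions.

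Several ingredients come from earlier work. Reducing the case of general $p$ to $p=2$ by multiplying with Haagerup-type functions is a method from the classical and Kac theory, see \cite{Ok14,BrRu17} and especially Samei and Wiersma \cite{SaWi24}. Our cut-off is built from the Woronowicz characters, whose convergence to the counit was used by Fima \cite{Fi10} in connection with property (T). Lemma \ref{lem:haagerup} follows Vergnioux's proof of rapid decay \cite{Ve07} while keeping track of the modular matrices, as is also done in \cite{BVY21}.

Section \ref{sec:prelim} collects the facts that we quote. Section \ref{sec:construction} contains the construction and the answer to Question \ref{Q2}. In Section \ref{sec:distinct} we give a criterion for the completions to be distinct and verify it for the free quantum groups. Appendix \ref{appendix} computes the norm of the fundamental character, and shows that in the non-Kac case it cannot separate the exponents near $2$.

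\section{Preliminaries}\label{sec:prelim}

\subsection{Discrete quantum groups}

Our reference is \cite{NeTu13}. Let $\g$ be a discrete quantum group. We write $\Comp[\g]$ for the Hopf $*$-algebra of matrix coefficients of the compact dual $\widehat\g$, with coproduct $\Delta$, counit $\epsilon$ and Haar state $h$. We put $\|x\|_{L^2}=h(x^*x)^{1/2}$. The full and reduced completions are $C^*(\g)$ and $C^*_r(\g)$, and $\|\cdot\|_{\rm red}$ is the reduced norm. They coincide if and only if $\epsilon$ is continuous for $\|\cdot\|_{\rm red}$, if and only if $\g$ is amenable \cite{BMT01,To06}.

Let $\Irr(\widehat\g)$ be the set of classes of irreducible unitary representations $u^\alpha\in B(H_\alpha)\otimes\Comp[\g]$, and let $\iota$ be the trivial class. Every finite dimensional unitary representation $u$ has a positive invertible {\it modular matrix} $Q_u$. One has $Q_{u\otimes v}=Q_u\otimes Q_v$, intertwiners intertwine the modular matrices, and the eigenvalues of $Q_{\bar\alpha}$ are the inverses of those of $Q_\alpha$. The classical and quantum dimensions are
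\[n_\alpha=\dim H_\alpha,\qquad d_\alpha=\Tr(Q_\alpha)=\Tr(Q_\alpha^{-1}).\]
We say that $\g$ is of {\it Kac type} if all $Q_\alpha=1$. The Haar weights on the algebra $\ell^\infty(\g)$ of bounded families $x=(x_\alpha)$, $x_\alpha\in B(H_\alpha)$, are $x\mapsto\sum_\alpha d_\alpha\Tr(Q_\alpha^{\mp1}x_\alpha)$.

For a matrix $A$ we denote by $\|A\|_p$ the Schatten norm with respect to the unnormalized trace. For $A\in B(H_u)$ put $c_u(A)=(\Tr\otimes\id)((A\otimes1)u)$, so that $c_u(A)c_v(B)=c_{u\otimes v}(A\otimes B)$. Coefficients of inequivalent irreducible representations are orthogonal, and the Schur relations read
\begin{equation}\label{eq:schur}
\|c_\alpha(A)\|_{L^2}=d_\alpha^{-1/2}\|AQ_\alpha^{-1/2}\|_2,\qquad \|c_\alpha(A)^*\|_{L^2}=d_\alpha^{-1/2}\|Q_\alpha^{1/2}A\|_2 .
\end{equation}

The {\it Fourier transform} of a linear functional $\omega$ on $\Comp[\g]$ is the family $\widehat\omega_\alpha=(\id\otimes\omega)(u^\alpha)$. Thus $\omega(c_\alpha(A))=\Tr(A\widehat\omega_\alpha)$, and the convolution $\omega\star\nu=(\omega\otimes\nu)\Delta$ has Fourier transform $\widehat\omega\widehat\nu$. A {\it state} is a unital functional with $\omega(x^*x)\ge0$ for all $x$. States extend to $C^*(\g)$ and satisfy $\|\widehat\omega_\alpha\|\le1$. They are stable under convolution and pointwise limits, and convolution is jointly continuous for pointwise convergence. For $t\in\R$, the Woronowicz character $f_{it}$ is a state with Fourier transform $(Q_\alpha^{it})_\alpha$.

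\subsection{Double cosets and subgroups}\label{pre:coset}

We follow \cite[Sections 2.3 and 3.1]{ABSW26}. Let $\eta$ be a state with $\eta\star\eta=\eta$. Then $P=\widehat\eta$ is a projection which commutes with $Q=(Q_\alpha)_\alpha$. The map
\[E=(\eta\otimes\id\otimes\eta)(\Delta\otimes\id)\Delta\]
is unital, completely positive and idempotent on $C^*(\g)$, and $\Comp[\hy]=E(\Comp[\g])$ is a $*$-subalgebra of $\Comp[\g]$. These data define the {\it double coset dual} $\hy$, whose function algebra is $\ell^\infty(\hy)=P\ell^\infty(\g)P$ with the restricted Haar weights. The Fourier transform of a functional $\mu$ on $\Comp[\hy]$ is that of $\mu\circ E$. In particular, the restriction to $\Comp[\hy]$ of a functional $\omega$ has Fourier transform $P\widehat\omega P$.

By a representation of $\hy$ we mean a unital $*$-representation of the closure $C^*(\hy)$ of $\Comp[\hy]$ in $C^*(\g)$. Note that any completion of $\Comp[\hy]$ which embeds as in Question \ref{Q2} is necessarily a quotient of $C^*(\hy)$.

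A quantum subgroup $\mathbb K\subseteq\g$ is given by a Hopf $*$-subalgebra $\Comp[\mathbb K]\subseteq\Comp[\g]$. Every state on $\Comp[\mathbb K]$ extends to a state on $\Comp[\g]$ whose Fourier transform vanishes outside $\Irr(\widehat{\mathbb K})$, see \cite{Ch14}. Taking for $\eta$ the extension of the counit, we see that $\mathbb K$ is a double coset dual, and that $C^*(\mathbb K)$ has its usual meaning.

\subsection{Free quantum groups}\label{pre:free}

The free product $\g_1*\g_2$ has group algebra $\Comp[\g_1]*\Comp[\g_2]$. The irreducible representations of its dual are the {\it reduced words} $\alpha_1\otimes\cdots\otimes\alpha_m$, $m\ge0$, whose letters are non-trivial and belong alternately to $\Irr(\widehat\g_1)$ and $\Irr(\widehat\g_2)$ \cite{Wa95}.

Let $U_k$ be the polynomials given by $U_0=1$, $U_1(t)=t$ and $U_{k+1}=tU_k-U_{k-1}$, so that $U_k(z+z^{-1})=z^k+z^{k-2}+\cdots+z^{-k}$. Let $F\in GL_N(\Comp)$ with $N\ge2$. The algebra $\Comp[\FU]$ is universally generated by the entries of an $N\times N$ matrix $u$ such that $u$ and $F\bar uF^{-1}$ are unitary. If $F\bar F=\pm1$, adding the relation $u=F\bar uF^{-1}$ gives $\Comp[\FO]$. In both cases we write
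\[d=d_u=q+q^{-1},\qquad N=r+r^{-1},\qquad 0<q\le1\le r.\]
Since $d\ge N$ we have $q^{-1}\ge r$, with equality exactly in the Kac case. The following facts are from \cite{Ba96,Ba97,BDV06}.

\smallskip
(O) The dual of $\FO$ is monoidally equivalent to $SU_{\mp q}(2)$. Its irreducible representations are indexed by $k\ge0$, with $n_k=U_k(N)$, $d_k=U_k(d)$ and
\[u^k\otimes u^n\cong\bigoplus_{j=0}^{\min(k,n)}u^{k+n-2j}.\]
After a change of basis in $H=\Comp^N$, we may assume that $Fe_i\in\Comp e_{\bar i}$ for an involution $i\mapsto\bar i$. Then $Q_u=F^*F=\mathrm{diag}(\rho_1,\dots,\rho_N)$ with $\rho_{\bar i}=\rho_i^{-1}$. The vector $t=\sum_ie_i\otimes Fe_i$ is invariant. The space $H_k$ is the subspace of $H^{\otimes k}$ killed by the contraction $t^*$ in each pair of adjacent legs.

\smallskip
(U) The irreducible representations of the dual of $\FU$ are indexed by words in $u$ and $\bar u$, with fusion rules $x\otimes y=\bigoplus_{x=ag,\,y=\bar gb}ab$. The words $(u\bar u)^k$ form a quantum subgroup $\g_1$, and the words $(\bar uu)^k$ form a quantum subgroup $\g_2$. These words have dimensions $U_{2k}(N)$ and quantum dimensions $U_{2k}(d)$. Both $\widehat\g_i$ are monoidally equivalent to $SO_q(3)$. Indeed, up to monoidal equivalence we may take for $F$ the $2\times 2$ matrix defining $SU_q(2)$, and then the quotient map onto $SU_q(2)$ sends these words to the representation of spin $k$. By the fusion rules, distinct reduced words in $\g_1,\g_2$ are inequivalent irreducible representations. Hence $\g_1*\g_2\subseteq\FU$.

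\subsection{Generators and critical exponents}\label{pre:generator}

\begin{definition}
A generator on $\g$ is a family $L$ of positive semidefinite matrices $L(\alpha)\in B(H_\alpha)$ such that, for each $s>0$, $e^{-sL}$ is the Fourier transform of a state $\omega_s$. It is central if all $L(\alpha)$ are scalars. We put
\[Z_L(s)=\sum_{\alpha\ne\iota}d_\alpha\Tr(e^{-sL(\alpha)}),\qquad \delta(L)=\inf\{s>0:Z_L(s)<\infty\}.\]
\end{definition}

A central generator satisfies $L(\bar\alpha)=L(\alpha)$, because the character of $\bar\alpha$ is the adjoint of that of $\alpha$.

Suppose that $\widehat\g$ is monoidally equivalent to $SU_{\pm q}(2)$. De Commer, Freslon and Yamashita \cite{DFY14} showed that $k\mapsto U_k(x)/U_k(d)$ is the Fourier transform of a state for all $x\le d$ close to $d$. (For $d=2$ these states come from the conjugacy classes of $SU(2)$.) The same holds for $SO_q(3)$ with $k$ even, since states with scalar Fourier transform are preserved by monoidal equivalence \cite{DFY14}. Take $x=d-s/m$, form the $m$-th convolution power and let $m\to\infty$. It follows that $U_k'(d)/U_k(d)$ is a central generator, the heat generator of \cite{CFK14}. It is strictly positive for $k\ge1$, and it equals $k(k+2)/6$ when $d=2$. When $d=2\cosh\theta>2$ we multiply it by $2\sinh\theta$ and obtain
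\begin{equation}\label{eq:heat}
L(k)=(k+1)\coth((k+1)\theta)-\coth\theta=k+O(1).
\end{equation}

\section{The $\ell^p$-C$^*$-algebras of an arbitrary discrete quantum group}\label{sec:construction}

In this section we show that the choice of $\ell^p$-space is immaterial, and we answer Question \ref{Q2}. For $1\le p<\infty$ and $a,b\in\R$, put
\[\ell^p_{a,b}(\g)=\Big\{x\in\ell^\infty(\g):\sum_\alpha d_\alpha\|Q_\alpha^ax_\alpha Q_\alpha^b\|_p^p<\infty\Big\}.\]
The pairs with $a+b=\mp1/p$ give the usual realizations of the $L^p$-spaces of the two Haar weights. We abbreviate $\ell^p(\g)=\ell^p_{0,0}(\g)$. This is the $L^p$-space of the trace $\sum_\alpha d_\alpha\Tr$, so it is an ideal of $\ell^\infty(\g)$ and H\"older's inequality applies.

Let $D$ be a subspace of $\ell^\infty(\g)$. As in \cite{BrGu13,BrRu17}, a unital $*$-representation $\pi$ of $\Comp[\g]$ is a {\it $D$-representation} if the functionals $\langle\pi(\cdot)\xi,\zeta\rangle$ have Fourier transform in $D$ for all $\xi,\zeta$ in some dense subspace. We let $\|x\|_D$ be the supremum of $\|\pi(x)\|$ over all $D$-representations.

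\begin{lemma}\label{lem:translate}
Let $D=\ell^p_{a,b}(\g)$. If $\widehat\omega\in D$ and $y,z\in\Comp[\g]$, then the functional $\nu=\omega(y\,\cdot\,z)$ satisfies $\widehat\nu\in D$. Consequently
\begin{equation}\label{eq:norm}
\|x\|_D^2=\sup\{\omega(x^*x):\omega\text{ is a state and }\widehat\omega\in D\}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $y=u^\beta_{ij}$ and $z=u^\gamma_{kl}$, in eigenbases of $Q_\beta$ and $Q_\gamma$. Let $v=u^\beta\otimes u^\alpha\otimes u^\gamma$ and $X=(\id\otimes\omega)(v)$. Then
\[Q_\alpha^a\widehat\nu_\alpha Q_\alpha^b=C\,(e_i^*\otimes1\otimes e_k^*)\,Q_v^aXQ_v^b\,(e_j\otimes1\otimes e_l)\]
with $C>0$ independent of $\alpha$. The operator $Q_v^aXQ_v^b$ is unitarily equivalent to the direct sum of the $Q_\xi^a\widehat\omega_\xi Q_\xi^b$, each repeated with the multiplicity $m(\alpha,\xi)$ of $\xi$ in $v$. By Frobenius reciprocity, $m(\alpha,\xi)$ is the multiplicity of $\alpha$ in $\bar\beta\otimes\xi\otimes\bar\gamma$. Hence $\sum_\alpha d_\alpha m(\alpha,\xi)=d_\beta d_\xi d_\gamma$, and
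\[\sum_\alpha d_\alpha\|Q_\alpha^a\widehat\nu_\alpha Q_\alpha^b\|_p^p\le C^pd_\beta d_\gamma\sum_\xi d_\xi\|Q_\xi^a\widehat\omega_\xi Q_\xi^b\|_p^p<\infty.\]
Also $\|\widehat\nu_\alpha\|\le\|X\|\le\sup_\xi\|\widehat\omega_\xi\|$. So $\widehat\nu\in D$.

It follows that the GNS representation of a state with $\widehat\omega\in D$ is a $D$-representation, which gives ``$\ge$'' in \eqref{eq:norm}. The other inequality follows by considering the states given by unit vectors in the dense subspace of a $D$-representation.
\end{proof}

\begin{lemma}\label{lem:cutoff}
Let $\omega$ be a state with $\widehat\omega\in\ell^p_{a,b}(\g)$. Then $\omega$ is a pointwise limit of states whose Fourier transforms belong to $\ell^p_{a',b'}(\g)$ for all $a',b'\in\R$.
\end{lemma}

\begin{proof}
Let $\gamma_m$ be the centred Gaussian probability measure on $\R$ of variance $2/m$. Then $g_m=\int f_{it}\,d\gamma_m(t)$ is a state, and
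\[\widehat g_m=\exp\big(-(\log Q)^2/m\big).\]
So the states $g_m\star\omega\star g_m$ converge pointwise to $\omega$. For each $c\in\R$ the function $\lambda\mapsto e^{c\lambda-\lambda^2/m}$ is bounded on $\R$, and therefore $Q^c\widehat g_m\in\ell^\infty(\g)$. It remains to write
\[Q^{a'}\,\widehat g_m\widehat\omega\widehat g_m\,Q^{b'}=(Q^{a'-a}\widehat g_m)\,(Q^a\widehat\omega Q^b)\,(\widehat g_mQ^{b'-b}).\qedhere\]
\end{proof}

\begin{definition}
For $1\le p<\infty$ we write $\|\cdot\|_{(p)}=\|\cdot\|_{\ell^p(\g)}$, and we let $C^*_{\ell^p}(\g)$ be the corresponding completion of $\Comp[\g]$. Its state space, viewed as a set of functionals on $\Comp[\g]$, is denoted by $\St_p$. We also put $C^*_{\ell^\infty}(\g)=C^*(\g)$.
\end{definition}

Since $\widehat h$ is finitely supported, $\|\cdot\|_{(p)}\ge\|\cdot\|_{\rm red}$, so this is indeed a norm. For $\g$ of Kac type we recover the algebras of \cite{BrRu17}.

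\begin{theorem}\label{thm:canonical}
Let $\g$ be a discrete quantum group and let $1\le p,p'<\infty$.
\begin{enumerate}
\item For all $a,b\in\R$, the norm defined by $\ell^p_{a,b}(\g)$ is $\|\cdot\|_{(p)}$.
\item $C^*_{\ell^p}(\g)$ is a CQG C$^*$-algebra.
\item The norms $\|\cdot\|_{(p)}$ are non-decreasing in $p$, and $C^*_{\ell^p}(\g)=C^*_r(\g)$ for $p\le2$.
\item If $1/p''=1/p+1/p'\le1$, then $\St_p\star\St_{p'}\subseteq\St_{p''}$.
\item $C^*_{\ell^p}(\g)=C^*(\g)$ if and only if $\g$ is amenable.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) This follows from \eqref{eq:norm} and Lemma \ref{lem:cutoff}.

(2) Let $\pi$ be the direct sum of the GNS representations of all states with Fourier transform in $\ell^p(\g)$. It is an $\ell^p(\g)$-representation, faithful on $C^*_{\ell^p}(\g)$. The coefficients of $(\pi\otimes\pi)\Delta$ at elementary tensors are convolutions of coefficients of $\pi$. As $\ell^p(\g)$ is an ideal, $(\pi\otimes\pi)\Delta$ is again an $\ell^p(\g)$-representation. Thus $\Delta$ extends continuously.

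(3) The spaces $\ell^p(\g)$ increase with $p$, so it suffices to prove $\|\cdot\|_{(2)}\le\|\cdot\|_{\rm red}$. Let $\omega$ be a state with $\widehat\omega\in\ell^2_{1/2,0}(\g)$. By \eqref{eq:schur},
\[|\omega(c_\alpha(A))|=|\Tr(AQ_\alpha^{-1/2}Q_\alpha^{1/2}\widehat\omega_\alpha)|\le\|c_\alpha(A)\|_{L^2}\,d_\alpha^{1/2}\|Q_\alpha^{1/2}\widehat\omega_\alpha\|_2 .\]
The Cauchy--Schwarz inequality gives $|\omega(x)|\le C\|x\|_{L^2}\le C\|x\|_{\rm red}$. So $\omega$ extends to a state on $C^*_r(\g)$, and we conclude by (1) and \eqref{eq:norm}.

(4) The states with Fourier transform in $\ell^p(\g)$ form a convex subset of $\St_p$. By Lemma \ref{lem:translate}, a self-adjoint element of $C^*_{\ell^p}(\g)$ on which they are all non-negative is positive in the representation $\pi$ above. By the Hahn--Banach theorem they are therefore dense in $\St_p$. The claim now follows from H\"older's inequality and the continuity of convolution.

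(5) Suppose that $\epsilon\in\St_p$. If $p>2$, then $\epsilon=\epsilon\star\epsilon\in\St_{p/2}$ by (4). After finitely many steps (3) applies, so $\g$ is amenable. The converse is clear.
\end{proof}

Let now $\hy$ be a double coset dual of $\g$, and put $\ell^p_{a,b}(\hy)=\ell^p_{a,b}(\g)\cap\ell^\infty(\hy)$. We define $\ell^p_{a,b}(\hy)$-representations of $\hy$, and the associated norm on $\Comp[\hy]$, in the same way as for $\g$. In the setting of Question \ref{Q2} the Haar weight of $\hy$ is a trace. This means that $Q_\alpha$ is scalar on the range of $P_\alpha$, and then the tracial $L^p$-space of $\hy$ is $\ell^p_{0,\mp1/p}(\hy)$, the sign depending on the choice of Haar weight. (Its elements are automatically bounded, because $d_\alpha Q_\alpha^{\mp1}\ge1$.) So the next result includes the answer to Question \ref{Q2}.

\begin{theorem}\label{thm:coset}
Let $\hy$ be any double coset dual of a discrete quantum group $\g$, and let $1\le p<\infty$. The completion $C^*_{\ell^p}(\hy)$ of $\Comp[\hy]$ defined by $\ell^p_{a,b}(\hy)$ does not depend on $a,b$. The inclusion $\Comp[\hy]\subseteq\Comp[\g]$ extends to an injective $*$-homomorphism
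\[C^*_{\ell^p}(\hy)\longrightarrow C^*_{\ell^p}(\g),\]
and $E$ extends to a conditional expectation onto its range.
\end{theorem}

\begin{proof}
Let $D=\ell^p_{a,b}(\g)$, $D'=\ell^p_{a,b}(\hy)$ and $x\in\Comp[\hy]$. Since $P$ commutes with $Q$, we have $PDP\subseteq D'$. Hence every $D$-representation of $\g$ restricts to a $D'$-representation of $\hy$, and $\|x\|_D\le\|x\|_{D'}$.

Conversely, let $\pi$ be a $D'$-representation of $\hy$, let $\xi$ be a unit vector in the associated dense subspace, and let $\mu$ be the corresponding state of $C^*(\hy)$. Then $\mu\circ E$ is a state on $\Comp[\g]$ with Fourier transform in $D'\subseteq D$. By \eqref{eq:norm},
\[\|\pi(x)\xi\|^2=(\mu\circ E)(x^*x)\le\|x\|_D^2.\]
Thus $\|x\|_{D'}=\|x\|_D$, and this equals $\|x\|_{(p)}$ by Theorem \ref{thm:canonical}(1).

Finally, let $\omega$ be a state with $\widehat\omega\in D$. Then $\omega\circ E$ is a state with Fourier transform $P\widehat\omega P\in D$. The Schwarz inequality in $C^*(\g)$ gives
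\[\omega(E(y)^*E(y))\le\omega(E(y^*y))\le\|y\|_{(p)}^2\qquad(y\in\Comp[\g]).\]
So $E$ extends to a contractive projection onto $C^*_{\ell^p}(\hy)$, that is, to a conditional expectation.
\end{proof}

The following special case is known for classical groups \cite{Wi16}.

\begin{corollary}\label{cor:subgroup}
If $\mathbb K$ is a quantum subgroup of $\g$, then $C^*_{\ell^p}(\mathbb K)\subseteq C^*_{\ell^p}(\g)$ canonically for all $1\le p\le\infty$.
\end{corollary}

\begin{remark}
We call two completions distinct if their norms on $\Comp[\g]$ differ. Distinct $\ell^p$-C$^*$-algebras are not isomorphic as CQG C$^*$-algebras. Indeed, an isomorphism preserving the coproducts restricts to a Hopf $*$-automorphism of $\Comp[\g]$. This permutes the irreducible representations and preserves their quantum dimensions, so it preserves each norm $\|\cdot\|_{(p)}$. We make no claim about isomorphism as abstract C$^*$-algebras.
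\end{remark}

\section{Quantum groups with pairwise distinct $\ell^p$-C$^*$-algebras}\label{sec:distinct}

We first reduce the problem to a statement about the reduced norm. The softer part (1) of the next theorem extends to the non-Kac case the continuity method of \cite{SaWi24}, which is also the method of \cite{ABSW26}.

\begin{theorem}\label{thm:criterion}
Let $L$ be a generator on $\g$ with states $(\omega_s)_{s>0}$, and suppose that $\delta=\delta(L)<\infty$.
\begin{enumerate}
\item If $\g$ is non-amenable, then the family $(C^*_{\ell^p}(\g))_{2<p<\infty}$ contains a continuum of distinct exotic CQG C$^*$-algebras.
\item Suppose that $\delta>0$, and that $\omega_s$ does not extend to $C^*_r(\g)$ when $s<\delta/2$. Then for $2\le p<\infty$,
\[\omega_s\in\St_p\iff sp\ge\delta.\]
In particular, the algebras $C^*_{\ell^p}(\g)$, $2\le p\le\infty$, are pairwise distinct.
\end{enumerate}
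\end{theorem}

\begin{proof}
We have $\sum_\alpha d_\alpha\|e^{-sL(\alpha)}\|_p^p=1+Z_L(sp)$. So $\omega_s\in\St_p$ when $sp>\delta$, and also when $sp=\delta$ because $\St_p$ is closed.

(1) For $0<a\le1/2$ let $f(a)=\inf\{s>0:\omega_s\in\St_{1/a}\}$. This function is non-decreasing and $f(a)\le\delta a$. Since $\omega_s\star\omega_t=\omega_{s+t}$, Theorem \ref{thm:canonical}(4) gives $f(a+c)\le f(a)+\delta c$ for $c>0$ with $a+c\le 1/2$. So $f$ is continuous. Moreover $f(1/2)>0$, since $\omega_s\to\epsilon\notin\St_2$ as $s\to0$. Hence $f$ takes every value in $(0,f(1/2))$. Distinct values correspond to distinct non-reduced norms, and none of these is the full norm by Theorem \ref{thm:canonical}(5).

(2) Let $\omega_s\in\St_p$. If $p=2$, then $sp\ge\delta$ by hypothesis. Otherwise define $p'$ by $1/p+1/p'=1/2$. Then $\omega_{\delta/p'}\in\St_{p'}$, so that $\omega_{s+\delta/p'}\in\St_2$. Therefore $s+\delta/p'\ge\delta/2$, that is, $s\ge\delta/p$.
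\end{proof}

By \eqref{eq:heat}, part (1) applies to every non-amenable $\g$ whose dual is monoidally equivalent to $SU_{\pm q}(2)$ or $SO_q(3)$. We now verify the hypothesis of part (2) for the free quantum groups.

\subsection{Example 1: Orthogonal free quantum groups}

Let $\g=\FO$ with $N\ge3$, so that $q<1<r$. We use the notation of (O) in Subsection \ref{pre:free}.

\begin{definition}
A block of length $b\ge1$ is a non-zero subspace $K\subseteq H_b$ such that $Q_u^{\otimes b}$ is the identity on $K$ and $K\otimes K\subseteq H_{2b}$.
\end{definition}

The spaces $H_k$ are defined by conditions on adjacent legs. Hence a block satisfies $K^{\otimes m}\subseteq H_{mb}$ for all $m\ge1$.

\begin{lemma}\label{lem:haagerup}
Let $K$ be a block of length $b$. Let $k=mb$, and let $A\in B(H_k)$ be the orthogonal projection onto $K^{\otimes m}$. Then
\[\|c_k(A)\|_{\rm red}\le C_q\,\|Q_u\|^b\,(k+1)\,q^{k/2}(\dim K)^{m/2},\]
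where $C_q$ depends only on $q$.
\end{lemma}

\begin{proof}
Let $p_n$ be the orthogonal projection of $H^{\otimes n}$ onto $H_n$. Let $t_j\in H^{\otimes j}\otimes H^{\otimes j}$ consist of $j$ nested copies of $t$. Thus
\[t_j=\sum_I\rho_I^{1/2}\,e_I\otimes f_I,\]
where $I=(i_1,\dots,i_j)$, $\rho_I=\rho_{i_1}\cdots\rho_{i_j}$, $(e_I)$ is the standard basis of $H^{\otimes j}$, and $(f_I)$ is another orthonormal basis.

Fix $n\ge0$ and $0\le j\le\min(k,n)$, and put $l=k+n-2j$. The intertwiner
\[V=(p_k\otimes p_n)(1\otimes t_j\otimes1)p_l:H_l\to H_k\otimes H_n\]
is a multiple of an isometry. Its norm is given by the theta-net formula \cite{KaLi94,Ve07}:
\[\|V\|^2=\frac{[l+j+1]!\,[k-j]!\,[n-j]!\,[j]!}{[l+1]!\,[k]!\,[n]!},\qquad [i]=\frac{q^{-i}-q^i}{q^{-1}-q}.\]
Substitute $[i]!=q^{-i(i-1)/2}(1-q^2)^{-i}\prod_{a=1}^i(1-q^{2a})$. The powers of $1-q^2$ cancel and the powers of $q$ leave $q^{-j}$. Therefore
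\begin{equation}\label{eq:theta}
\|V\|^2\ge\kappa^4q^{-j},\qquad\kappa=\prod_{a\ge1}(1-q^{2a})>0.
\end{equation}

Let $y=c_n(B)$ and $B'=BQ_n^{-1/2}$, so that $\|B'\|_2=d_n^{1/2}\|y\|_{L^2}$. The component of $c_k(A)y$ in the coefficient space of $u^l$ is
\[T_jy=\|V\|^{-2}c_l\big(V^*(A\otimes B)V\big).\]
We extend $A$ and $B'$ by zero to $H^{\otimes k}$ and $H^{\otimes n}$. Since $VQ_l=(Q_k\otimes Q_n)V$ and $AQ_k^{-1/2}=A$, formula \eqref{eq:schur} yields
\begin{equation}\label{eq:component}
\|T_jy\|_{L^2}\le d_l^{-1/2}\|V\|^{-2}\big\|(1\otimes t_j^*\otimes1)(A\otimes B')(1\otimes t_j\otimes1)\big\|_2 .
\end{equation}
The operator on the right is $\sum_{I,J}(\rho_I\rho_J)^{1/2}A_{IJ}\otimes B'_{IJ}$, where
\[A_{IJ}=(1\otimes e_I^*)A(1\otimes e_J),\qquad B'_{IJ}=(f_I^*\otimes1)B'(f_J\otimes1).\]
By the triangle and Cauchy--Schwarz inequalities, its Hilbert--Schmidt norm is at most
\[\Big(\sum_{I,J}\rho_I\rho_J\|A_{IJ}\|_2^2\Big)^{1/2}\Big(\sum_{I,J}\|B'_{IJ}\|_2^2\Big)^{1/2}=\|RAR\|_2\,\|B'\|_2,\]
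where $R=1^{\otimes(k-j)}\otimes(Q_u^{1/2})^{\otimes j}$.

Now we use that $K$ is a block. The last $j$ legs of $K^{\otimes m}$ consist of some complete copies of $K$, on which $R$ acts trivially, and of fewer than $b$ further legs. Hence $\|RA\|\le\|Q_u\|^{b/2}$ for every $j$, and
\[\|RAR\|_2=\|(RA)A(RA)^*\|_2\le\|Q_u\|^b(\dim K)^{m/2}.\]
Also $q^{-i}\le d_i\le q^{-i}/(1-q^2)$ for all $i$, so that $q^j(d_n/d_l)^{1/2}\le(1-q^2)^{-1/2}q^{k/2}$. Inserting these bounds and \eqref{eq:theta} in \eqref{eq:component}, we obtain
\[\|T_jy\|_{L^2}\le C_q\|Q_u\|^bq^{k/2}(\dim K)^{m/2}\|y\|_{L^2},\qquad C_q=\kappa^{-4}(1-q^2)^{-1/2}.\]

Set $T_j=0$ on the coefficient spaces with $n<j$. For fixed $j$, the map $T_j$ sends different coefficient spaces into mutually orthogonal ones. So the last bound holds for all $y\in\Comp[\g]$. Left multiplication by $c_k(A)$ is $T_0+\cdots+T_k$, and the lemma follows.
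\end{proof}

The next lemma shows that blocks can be almost as large as the spaces $H_b$ themselves. It is here that $N\ge3$ is needed.

\begin{lemma}\label{lem:blocks}
For every $r'<r$ there is a block $K$, of some length $b$, with $(\dim K)^{1/b}>r'$.
\end{lemma}

\begin{proof}
Consider the subspaces
\[Y_l=H_l\cap(H^{\otimes(l-1)}\otimes e_1),\qquad W_l=H_l\cap(e_1\otimes H^{\otimes(l-2)}\otimes e_1).\]
Contraction of the last two legs maps $H_l\otimes e_1$ into $H_{l-1}$, with kernel $Y_{l+1}$. For $l\ge2$, contraction of the first two legs maps $e_1\otimes Y_l$ into $Y_{l-1}$, with kernel $W_{l+1}$. Thus
\[\dim Y_{l+1}\ge n_l-n_{l-1},\qquad\dim W_{l+1}\ge\dim Y_l-\dim Y_{l-1}.\]
Summing the second inequality, and using $\dim Y_1=1$, we get
\[\sum_{l=2}^M\dim W_{l+1}\ge n_{M-1}-n_{M-2}-1.\]
As $r>1$, the right side is asymptotic to a positive multiple of $r^M$. Hence
\begin{equation}\label{eq:growth}
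\limsup_{l\to\infty}(\dim W_l)^{1/l}\ge r.
\end{equation}

The space $W_l$ is invariant under $Q_u^{\otimes l}$, which has at most $(l+1)^N$ distinct eigenvalues. So it contains a subspace $X$ on which $Q_u^{\otimes l}$ is a scalar $\lambda$ and such that $\dim X\ge(l+1)^{-N}\dim W_l$.

To cancel $\lambda$, define an antilinear bijection $\mathcal J$ of $H^{\otimes l}$ by
\[\mathcal J(\xi_1\otimes\cdots\otimes\xi_l)=F\bar\xi_l\otimes\cdots\otimes F\bar\xi_1.\]
We have $t^*(\xi\otimes\zeta)=\zeta^T\bar F\xi$ and $\bar FF=\pm1$, whence $t^*(F\bar\zeta\otimes F\bar\xi)=\pm\overline{t^*(\xi\otimes\zeta)}$. So $\mathcal J$ preserves $H_l$. The vectors of $\mathcal JX$ begin and end with $e_{\bar1}$, and $Q_u^{\otimes l}$ acts on them as $\lambda^{-1}$.

Since $N\ge3$, we can choose an index $i\notin\{1,\bar1\}$. Put
\[K=X\otimes e_i\otimes\mathcal JX\otimes e_{\bar i}\subseteq H^{\otimes b},\qquad b=2l+2.\]
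Then $Q_u^{\otimes b}$ acts on $K$ as $\lambda\rho_i\lambda^{-1}\rho_{\bar i}=1$. At the junctions between the factors of $K\otimes K$, the pairs of adjacent indices are
\[(1,i),\quad(i,\bar1),\quad(\bar1,\bar i),\quad(\bar i,1).\]
None has the form $(a,\bar a)$, so the corresponding contractions vanish. Thus $K$ is a block whenever $X\ne0$. Its dimension is at least $(l+1)^{-2N}(\dim W_l)^2$, and we conclude by \eqref{eq:growth}.
\end{proof}

\begin{theorem}\label{thm:orthogonal}
Let $N\ge3$ and $F\in GL_N(\Comp)$ with $F\bar F=\pm1$. For $2\le p<\infty$, the state $\omega_s$ of the heat generator \eqref{eq:heat} extends to $C^*_{\ell^p}(\FO)$ if and only if $sp\ge\log(r/q)$. The algebras $C^*_{\ell^p}(\FO)$, $2\le p\le\infty$, are pairwise distinct.
\end{theorem}

\begin{proof}
The $k$-th term of $Z_L(s)$ is $d_kn_ke^{-sL(k)}$, which is comparable to $(rq^{-1}e^{-s})^k$. So $\delta=\delta(L)=\log(r/q)\in(0,\infty)$.

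Suppose that $\omega_s$ extends to $C^*_r(\FO)$. Let $K$ be a block of length $b$, and let $A$ be as in Lemma \ref{lem:haagerup}. Then for all $m\ge1$,
\[e^{-sL(mb)}(\dim K)^m=\omega_s(c_{mb}(A))\le C_q\|Q_u\|^b(mb+1)\,q^{mb/2}(\dim K)^{m/2}.\]
Take $mb$-th roots and let $m\to\infty$. The factor $\|Q_u\|^b$ disappears, and we find
\[e^{-s}\le q^{1/2}(\dim K)^{-1/(2b)}.\]
By Lemma \ref{lem:blocks} this gives $e^{-s}\le(q/r)^{1/2}$, that is, $s\ge\delta/2$. So Theorem \ref{thm:criterion}(2) applies.
\end{proof}

\subsection{Example 2: Free products and unitary free quantum groups}

For free products, Lemma \ref{lem:haagerup} is replaced by a spectral radius estimate. It is a non-tracial variant of a formula of Haagerup and Larsen \cite{HaLa00} for products of free centred elements.

\begin{lemma}\label{lem:radius}
Let $m\ge1$, and let $x\in\Comp[\g_1*\g_2]$ be a linear combination of coefficients of reduced words of length $2m$ that begin in $\g_1$. Then the spectral radius of $x$ in $C^*_r(\g_1*\g_2)$ is at most $\max(\|x\|_{L^2},\|x^*\|_{L^2})$.
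\end{lemma}

\begin{proof}
In the GNS space of $h$, let $\Pi$ be the projection onto the closed span of the coefficients of non-empty reduced words that begin in $\g_1$. The words occurring in $x$ end in $\g_2$, so $x$ acts on the range of $\Pi$ by concatenation. As these words have a fixed length, different pairs of words have different concatenations. By \eqref{eq:schur} it follows that
\[x\Pi=\Pi x\Pi,\qquad\|x\Pi\|=\|x\|_{L^2}.\]
The words occurring in $x^*$ end in $\g_1$, and the same argument gives $\|x^*(1-\Pi)\|=\|x^*\|_{L^2}$. So $x$ is triangular with respect to $\Pi$, and its diagonal corners have norms at most $\|x\|_{L^2}$ and $\|x^*\|_{L^2}$. Its spectrum is contained in the union of the spectra of these corners.
\end{proof}

\begin{proposition}\label{prop:free}
For $i=1,2$, let $L_i$ be a central generator on $\g_i$ with $L_i(\alpha)>0$ for $\alpha\ne\iota$. Suppose that $Z_{L_1}(\delta)Z_{L_2}(\delta)=1$ for some $\delta>0$. Then the algebras $C^*_{\ell^p}(\g_1*\g_2)$, $2\le p\le\infty$, are pairwise distinct.
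\end{proposition}

\begin{proof}
For a reduced word $w$, let $L(w)$ be the sum of the values of $L_1$ and $L_2$ on its letters. Given states $\mu_i$ on $\Comp[\g_i]$, their conditionally free product with respect to the Haar states is the unital functional with
\[x_1\cdots x_m\mapsto\mu_{i_1}(x_1)\cdots\mu_{i_m}(x_m)\]
on alternating products of elements $x_j\in\Comp[\g_{i_j}]\cap\ker h$. It is a state by \cite{BLS96}. So $L$ is a central generator on $\g_1*\g_2$, and we let $\omega_s$ be its states. Summing over words of each length, we see that $Z_L(s)<\infty$ if and only if $Z_{L_1}(s)Z_{L_2}(s)<1$. The functions $Z_{L_i}$ are strictly decreasing where they are finite. Hence $\delta(L)=\delta$.

Fix $s<\delta/2$. By Theorem \ref{thm:criterion}(2), it suffices to show that $\omega_s\notin\St_2$. For a finite set $S_i\subseteq\Irr(\widehat\g_i)\setminus\{\iota\}$ closed under conjugation, let $\nu_i$ be the finitely supported measure on $\R$ given by
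\[\nu_i(\{\lambda\})=\sum_{\alpha\in S_i}d_\alpha e^{-2sL_i(\alpha)}\dim\ker(Q_\alpha-e^\lambda).\]
It is symmetric, because conjugation inverts the eigenvalues of $Q_\alpha$ and preserves $d_\alpha$ and $L_i(\alpha)$. Since $Z_{L_1}(2s)Z_{L_2}(2s)>1$, we can choose $S_1,S_2$ so that the convolution $\nu=\nu_1*\nu_2$ has total mass $M>1$. Put $R_m=\nu^{*m}(\{0\})$. By symmetry and the Cauchy--Schwarz inequality,
\[R_{2m}=\sum_\lambda\nu^{*m}(\{\lambda\})^2\ge\frac{M^{2m}}{|\mathrm{supp}\,\nu^{*m}|}.\]
The denominator grows polynomially in $m$. So we may fix $m$ with $R_m>1$.

For a reduced word $w\in(S_1\times S_2)^m$, let $A_w$ be the projection onto $\ker(Q_w-1)$, and set
\[x=\sum_{w\in(S_1\times S_2)^m}d_we^{-sL(w)}c_w(A_w).\]
The matrix $Q_w$ is the tensor product of the modular matrices of the letters of $w$. Together with \eqref{eq:schur}, this shows that
\[\omega_s(x)=\|x\|_{L^2}^2=\|x^*\|_{L^2}^2=\sum_wd_we^{-2sL(w)}\Tr(A_w)=R_m.\]
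Concatenations of these words are reduced, so $\omega_s(x^j)=R_m^j$ for all $j\ge1$. If $\omega_s$ were continuous for the reduced norm, then $x$ would have spectral radius at least $R_m$ in $C^*_r(\g_1*\g_2)$. By Lemma \ref{lem:radius} this radius is at most $R_m^{1/2}<R_m$. Hence $\omega_s\notin\St_2$.
\end{proof}

\begin{theorem}\label{thm:unitary}
Let $N\ge2$ and $F\in GL_N(\Comp)$. Then the algebras $C^*_{\ell^p}(\FU)$, $2\le p\le\infty$, are pairwise distinct.
\end{theorem}

\begin{proof}
Let $\g_1*\g_2\subseteq\FU$ be as in (U), and equip both factors with the heat generator $L$ of Subsection \ref{pre:generator}. Both have the same series
\[Z(s)=\sum_{k\ge1}U_{2k}(d)\,U_{2k}(N)\,e^{-sL(2k)}.\]
Put $s_0=\log(r/q)\ge0$. We have
\[e^{2ks_0}\le U_{2k}(d)U_{2k}(N)\le(2k+1)^2e^{2ks_0}.\]
If $d>2$, then $L(2k)=2k+O(1)$. If $d=2$, then $s_0=0$ and $L$ is quadratic. In both cases $Z$ is finite and continuous on $(s_0,\infty)$, tends to $\infty$ as $s\downarrow s_0$, and tends to $0$ as $s\to\infty$. So $Z(\delta)=1$ for some $\delta>0$. The result follows from Proposition \ref{prop:free} and Corollary \ref{cor:subgroup}.
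\end{proof}

\begin{corollary}
Suppose that a discrete quantum group $\g$ contains some $\FO$ with $N\ge3$, or some $\FU$ with $N\ge2$, as a quantum subgroup. Then the algebras $C^*_{\ell^p}(\g)$, $2<p<\infty$, are pairwise distinct exotic CQG C$^*$-algebras.
\end{corollary}

\begin{proof}
Combine Theorems \ref{thm:canonical}, \ref{thm:orthogonal} and \ref{thm:unitary} with Corollary \ref{cor:subgroup}.
\end{proof}

\appendix
\section{The norm of the fundamental character}\label{appendix}

For $\FO$ of Kac type, the exponents $p\ge2$ can be separated by the character $\chi=\sum_iu_{ii}$ alone. We compute its norm in general, which explains why non-central test elements were used in Section \ref{sec:distinct}.

\begin{proposition}
Let $\g=\FO$ with $N\ge3$, and let $2\le p<\infty$. Then
\[\|\chi\|_{(p)}=\sigma+\sigma^{-1},\qquad\text{where }\sigma=\max\big(1,\ r^{1-1/p}q^{1/p}\big).\]
\end{proposition}

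\begin{proof}
The element $\chi$ is self-adjoint, its reduced norm is $2$, and the character of $u^k$ is $\chi_k=U_k(\chi)$ \cite{Ba96}. Let $\omega$ be a state with $\widehat\omega\in\ell^p(\g)$. Then $\|\widehat\omega_k\|_p=O(d_k^{-1/p})$, and H\"older's inequality gives
\[|\omega(\chi_k)|\le n_k^{1-1/p}\|\widehat\omega_k\|_p\le C\sigma^k\le C\,U_k(\sigma+\sigma^{-1}).\]
Each monomial $t^{2m}$ is a combination of the $U_k(t)$ with non-negative coefficients. So $\omega(\chi^{2m})\le C(\sigma+\sigma^{-1})^{2m}$ for all $m$. Since $\omega(\chi^2)^m\le\omega(\chi^{2m})$, we get $\omega(\chi^2)\le(\sigma+\sigma^{-1})^2$, and \eqref{eq:norm} gives the upper bound.

Conversely, write $\|\chi\|_{(p)}=\tau+\tau^{-1}$ with $\tau\ge1$, and let $s=p^{-1}\log(r/q)$. The state $\omega_s$ belongs to $\St_p$ by Theorem \ref{thm:orthogonal}. Hence
\[n_ke^{-sL(k)}=\omega_s(\chi_k)\le U_k(\tau+\tau^{-1})\le(k+1)\tau^k.\]
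Taking $k$-th roots and letting $k\to\infty$, we obtain $\tau\ge re^{-s}=r^{1-1/p}q^{1/p}$.
\end{proof}

Put $p_0=1+\log(q^{-1})/\log r$. Then $p_0>2$ exactly when $\FO$ is not of Kac type. On the interval $2\le p\le p_0$ the character $\chi$ has spectrum $[-2,2]$, so the norms $\|\cdot\|_{(p)}$ all agree with the reduced norm on the span of the characters. By Theorem \ref{thm:orthogonal}, they are nevertheless pairwise distinct on $\Comp[\FO]$.

\end{document}
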